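# A Short Proof of the Dichotomy Theorem for Automatic Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Morvan's thesis shows that the existence of a homomorphism from an automatic structure to a fixed finite structure $\mathbf B$ is decidable in NL if $\mathbf B$ has finite duality, and is undecidable otherwise. The same holds for regular homomorphisms. We give a short proof of the full theorem, including its completeness claims and the uniform first-order definability of homomorphisms. On the decidable side, a bounded number of rounds of deleting dominated values leaves a single value at each vertex. On the undecidable side, one reduction serves both problems. No result of duality theory is assumed.

**Contents.** 1 Introduction · 2 Preliminaries · 3 Undecidability of the Homomorphism Problems · 4 Decidability via Dominated Values · 5 Discussion

## 1 Introduction

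### 1.1 Constraint Satisfaction over Automatic Structures

An automatic structure may be infinite, but it is described by finite automata and can therefore be the input of an algorithm. Each finite structure $\mathbf B$ gives rise to two problems.

> $\mathcal Hom(\mathrm{Aut},\mathbf B)$, resp. $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$
>
> *Input:* An automatic presentation $\mathbf A$.
>
> *Question:* Is there a homomorphism from $\mathbf A$ to $\mathbf B$, resp. one whose fibres are regular languages?

For 2-colouring, the first problem is undecidable by Köcher [Köc14], and the second by Barceló, Figueira and Morvan [BFM23]. The classification of all targets is the main theorem on homomorphism problems in Morvan's thesis [Mor25, Theorem VIII.4.1], and it is the subject of this paper. We state it with the additional condition $(\mathrm{DT})_{\text{first-order}}$ of the later version by Cuvelier and Morvan [CM26, Theorem 3.3], and we use their labels.

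**Theorem 1.1** (Dichotomy Theorem for Automatic Structures)**.** For every finite $\sigma$-structure $\mathbf B$, either all of the following conditions hold or none does.

- $(\mathrm{DT})_{\text{fin-dual}}$: $\mathbf B$ has finite duality.
- $(\mathrm{DT})_{\text{hom-dec}}$: $\mathcal Hom(\mathrm{Aut},\mathbf B)$ is decidable.
- $(\mathrm{DT})_{\text{hom-reg-dec}}$: $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$ is decidable.
- $(\mathrm{DT})_{\text{equal}}$: the two problems have the same positive instances.
- $(\mathrm{DT})_{\text{first-order}}$: the class of all structures, finite or not, that map to $\mathbf B$ is defined by a first-order sentence.
- $(\mathrm{DT})_{\text{unif}}$: homomorphisms to $\mathbf B$ are uniformly first-order definable.

In the first case, both problems are in NL. In the second, $\mathcal Hom(\mathrm{Aut},\mathbf B)$ is coRE-complete and $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$ is RE-complete.

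### 1.2 Contributions & Organization

The proof in [Mor25] rests on a substantial body of earlier work, and [CM26] follows the same plan.

- Uniform definability is derived from Atserias' theorem [Ats08], the theorem of Nešetřil and Tardif that finite duality implies tree duality [NT00], and Feder and Vardi's powerset characterization of tree duality [FV98].
- Hardness starts from the criterion of Larose, Loten and Tardif [LLT07] that a core has finite duality iff its two projections are linked. That criterion itself depends on the existence of obstructions of large girth.
- Two reductions follow. The one for regular homomorphisms passes through reversible Turing machines [Lec63] and two intermediate decision problems.

We use none of these results. We split on whether the projections are linked, and treat each case directly.

If they are not linked, we map each Turing machine to one automatic structure. It has a regular homomorphism to $\mathbf B$ when the machine accepts, and no homomorphism at all when the machine rejects. Both completeness results follow (Section 3).

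If they are linked by a link of length $n$, we give each vertex of the source the list of all values and repeatedly delete dominated values. A short induction shows that on a positive instance, $n$ rounds leave exactly one value in each list (Section 4). Each round is first-order definable, which gives $(\mathrm{DT})_{\text{unif}}$.

The only outside results we need are the four textbook facts of Section 2.3.

### 1.3 Related Work

Links are due to Larose, Loten and Tardif [LLT07]. The gadget of Section 3.2 is a variant of their product of a link with $\mathbf B^2$, which Larose and Tesson [LT09] and then [Mor25] used for hardness. The easy implications and upper bounds of Section 3.1 are standard, and most of them appear in [Mor25]. Lemma 3.6 is the classical argument for effectively inseparable sets [Myh55; Smu63], which we reprove.

Deleting dominated values is Freuder's *neighbourhood substitution* [Fre91]. In [LLT07], solutions are computed in polynomial time by deleting dominated elements of a product one at a time, and [BBDL19] studies how such dismantlings relate to links. For graphs, the equivalence between dismantlability and a homotopy from the identity to a constant goes back to Quilliot; see [FL12, § 2.2]. Our Claim 4.2 is a parallel version of this principle for lists, with a number of rounds independent of the source. We are not aware of an earlier use of it to define homomorphisms in first-order logic.

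Dorochko and Wrona [DW26] recently reproved the Larose–Tesson dichotomy for finite sources by a different method, based on the tree-shaped formulas produced by arc consistency.

## 2 Preliminaries

### 2.1 Structures and Presentations

As in Chapter VIII of [Mor25], the signature $\sigma$ is finite and consists of predicates only. Domains are non-empty, the empty cases being trivial. We write $\mathbf A\to\mathbf B$ if there is a homomorphism from $\mathbf A$ to $\mathbf B$. For finite $\mathbf D$, let $\psi_{\mathbf D}$ be the primitive-positive sentence such that $\mathbf A\models\psi_{\mathbf D}$ iff $\mathbf D\to\mathbf A$.

An *obstruction* of $\mathbf B$ is a finite structure that does not map to $\mathbf B$. We say that $\mathbf B$ has *finite duality* if there is a finite set $\mathcal D$ of obstructions such that every obstruction receives a homomorphism from some member of $\mathcal D$.

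Homomorphisms to $\mathbf B$ are *uniformly first-order definable* if there are first-order formulas $\langle\phi_b(x)\rangle_{b\in B}$ with the following two properties in every structure $\mathbf A$, finite or not:

- each element satisfies at most one $\phi_b$;
- if $\mathbf A\to\mathbf B$, then the formulas define the fibres of a homomorphism from $\mathbf A$ to $\mathbf B$.

A relation on words is *automatic* if it is recognized by a non-deterministic finite automaton that reads its arguments synchronously, with the shorter ones padded on the right. An *automatic presentation* is a structure whose domain is a regular language and whose relations are automatic, given by the corresponding automata.[^1] A map from its domain to a finite set is *regular* if all its fibres are regular languages.

[^1]: These are the injective presentations, which are the default in [Mor25]. Allowing an automatic equivalence relation in place of equality only adds atoms to the formulas used in our upper bounds.

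### 2.2 Cores and Links

A finite structure is a *core* if all its endomorphisms are automorphisms. Every finite structure is homomorphically equivalent to a core. Indeed, in an equivalent structure of least size every endomorphism is a permutation, and its inverse is one of its powers.

**Definition 2.1.** A *link of length $n$* in $\mathbf B$ is a sequence of maps $h_0,\dots,h_n\colon B\times B\to B$ such that $h_0(b,c)=b$, $h_n(b,c)=c$, and

$$\langle h_{i_1}(b_1,c_1),\dots,h_{i_k}(b_k,c_k)\rangle\in\mathcal R(\mathbf B)\tag{1}$$

for every $k$-ary $\mathcal R\in\sigma$, all $\bar b,\bar c\in\mathcal R(\mathbf B)$, every $i<n$ and all $i_1,\dots,i_k\in\{i,i+1\}$. If a link exists, we say that $\mathbf B$ has *linked projections*.

### 2.3 Four Classical Facts

**Fact 2.2** (Compactness)**.** A first-order sentence that follows from a set of sentences follows from a finite subset. As a standard consequence (the De Bruijn–Erdős theorem), an arbitrary structure $\mathbf A$ maps to a finite structure $\mathbf B$ iff no obstruction of $\mathbf B$ maps to $\mathbf A$.

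**Fact 2.3** ([Hod83; KN95])**.** A relation that is first-order definable from automatic relations is automatic, and an automaton for it can be computed. In particular, it is decidable whether a given presentation satisfies a given first-order sentence.

**Fact 2.4** ([Imm88; Sze88])**.** NL is closed under complement.

**Fact 2.5** (Kleene's recursion theorem, see [Rog67, Chapter 11])**.** Let $F$ be a computable map from pairs of Turing machines to Turing machines. There is a computable map $\mathcal N\mapsto\mathcal M_{\mathcal N}$ such that $\mathcal M_{\mathcal N}$ accepts, rejects or runs forever exactly when $F(\mathcal M_{\mathcal N},\mathcal N)$ does. In other words, a machine may use its own description.

## 3 Undecidability of the Homomorphism Problems

### 3.1 Overview & Easy Implications

The theorem comes down to two lemmas, proved in Sections 3.3 and 4 respectively.

**Lemma 3.1.** If $\mathbf B$ is a core without linked projections, then $\mathcal Hom(\mathrm{Aut},\mathbf B)$ is coRE-hard and $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$ is RE-hard, under many-one reductions.

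**Lemma 3.2.** If $\mathbf B$ has linked projections, then $(\mathrm{DT})_{\text{unif}}$ holds.

We first deal with the routine parts.

**Proposition 3.3.** $\mathcal Hom(\mathrm{Aut},\mathbf B)$ is in coRE, and $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$ is in RE.

*Proof.* For the first problem, search for an obstruction $\mathbf D$ such that $\mathbf A\models\psi_{\mathbf D}$. By Fact 2.2, one exists iff $\mathbf A\not\to\mathbf B$. For the second, search for a $B$-indexed family of automata whose languages are the fibres of a homomorphism. Both tests are first-order, so they are decidable by Fact 2.3. ∎

**Proposition 3.4.** The following implications hold:

$$(\mathrm{DT})_{\text{unif}}\Rightarrow(\mathrm{DT})_{\text{first-order}}\Rightarrow(\mathrm{DT})_{\text{fin-dual}}\Rightarrow\mathcal Hom(\mathrm{Aut},\mathbf B)\in\mathrm{NL},$$

$$(\mathrm{DT})_{\text{unif}}\Rightarrow(\mathrm{DT})_{\text{equal}}\Rightarrow(\mathrm{DT})_{\text{hom-dec}}\text{ and }(\mathrm{DT})_{\text{hom-reg-dec}}.$$

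*Proof.* ❧ *From unif to first-order.* A structure maps to $\mathbf B$ iff the formulas $\phi_b$ define a homomorphism on it. This is expressed by a first-order sentence.

❧ *From first-order to fin-dual.* Let $\theta$ define the class of structures that map to $\mathbf B$. By the De Bruijn–Erdős theorem, $\theta$ follows from the sentences $\neg\psi_{\mathbf D}$, where $\mathbf D$ ranges over the obstructions. By compactness it follows from finitely many of them. The corresponding obstructions witness finite duality.

❧ *From fin-dual to NL.* Let $\mathcal D$ witness finite duality. By Fact 2.2, $\mathbf A\not\to\mathbf B$ iff $\mathbf D\to\mathbf A$ for some $\mathbf D\in\mathcal D$. To test the latter, guess $\mathbf D$, and then guess the images of its elements in parallel, letter by letter. Meanwhile, run one automaton of $\mathbf A$ for each element and each tuple of $\mathbf D$. Only a bounded number of states and letters are stored, so this takes logarithmic space. We conclude by Fact 2.4.

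❧ *From unif to equal.* First-order definable fibres are regular by Fact 2.3.

❧ *From equal to decidability.* By Proposition 3.3, the common problem is in both RE and coRE. ∎

*Proof of Theorem 1.1.* Composing with a homomorphism between finite structures preserves both regularity and uniform definability. Hence neither the two problems nor the six conditions change when $\mathbf B$ is replaced by a homomorphically equivalent finite structure. We may thus assume that $\mathbf B$ is a core.

If $\mathbf B$ has linked projections, then Lemma 3.2 and Proposition 3.4 give all six conditions. The two problems then coincide and are in NL.

Otherwise, Lemma 3.1 and Proposition 3.3 give the two completeness claims. Both problems are then undecidable, so all six conditions fail by Proposition 3.4. ∎

### 3.2 One Reduction for Both Problems

Our Turing machines are deterministic, and start on a blank tape that is infinite to the right. A left move on the first cell leaves the head in place. A machine halts exactly in the states $q_{\mathrm{acc}}$ and $q_{\mathrm{rej}}$, which differ from the initial state $q_0$.

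Let $\mathcal M$ have state set $Q$, tape alphabet $\Gamma$ and blank symbol $\square\in\Gamma$. Its *configurations* are the words of $V\mathrel{\hat=}\Gamma^*Q\Gamma^+$, where the head scans the letter following the state. Put

$$s\mathrel{\hat=}q_0\square\qquad\text{and}\qquad T\mathrel{\hat=}\Gamma^*q_{\mathrm{rej}}\Gamma^+ .$$

Write $u\vdash v$ if $v$ is obtained from $u$ by performing one transition *and then appending one blank*. Every step thus increases the length by exactly one, which is what lets us avoid reversible machines. The relation $\vdash$ is automatic, since apart from the final blank a step only changes a bounded window around the state.

We regard the elements of $B$ as fresh letters. For $v\in V$ and $b,c\in B$, define the word

$$[v,b,c]\mathrel{\hat=}\begin{cases}b&\text{if }v=s,\\ c&\text{if }v\in T,\\ bcv&\text{otherwise.}\end{cases}$$

The domain of $\mathbf A_{\mathcal M}$ is the set of all these words. For each $k$-ary $\mathcal R\in\sigma$, the relation $\mathcal R(\mathbf A_{\mathcal M})$ consists of all tuples

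$$\langle[v_1,b_1,c_1],\dots,[v_k,b_k,c_k]\rangle\tag{2}$$

such that $\bar b,\bar c\in\mathcal R(\mathbf B)$ and $v_1,\dots,v_k\in\{u,v\}$ for some step $u\vdash v$.

For fixed $b$ and $c$, the graph of $v\mapsto[v,b,c]$ is automatic. By Fact 2.3, $\mathbf A_{\mathcal M}$ is therefore an automatic presentation, computable from $\mathcal M$.

**Lemma 3.5.** Let $\mathbf B$ be a core without linked projections.

1. If $\mathcal M$ accepts, then $\mathbf A_{\mathcal M}$ has a regular homomorphism to $\mathbf B$.
2. If $\mathcal M$ rejects, then $\mathbf A_{\mathcal M}$ has no homomorphism to $\mathbf B$.

*Proof.* ❧ *Acceptance.* Let $z$ be the last configuration of the run from $s$, and let $C\mathrel{\hat=}\{v\in V\mid v\vdash^* z\}$. This set contains $s$. It avoids $T$, whose elements differ from $z$ and have no successor. It is finite, because its words have length at most $|z|$. Finally, each configuration has at most one successor and $z$ has none, so for every step $u\vdash v$ we have $u\in C$ iff $v\in C$.

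Define

$$g([v,b,c])\mathrel{\hat=}\begin{cases}b&\text{if }v\in C,\\ c&\text{otherwise.}\end{cases}$$

This is well defined since $s\in C$ and $T\cap C=\varnothing$, and it is regular since $C$ is finite. In a tuple (2), either all the $v_j$ lie in $C$ or none does. So $g$ sends this tuple to $\bar b$ or to $\bar c$, and $g$ is a homomorphism.

❧ *Rejection.* Let $s=v_0\vdash\dots\vdash v_n\in T$ be the run, and suppose that $g\colon\mathbf A_{\mathcal M}\to\mathbf B$ is a homomorphism. Taking all configurations in (2) equal to $s$ shows that $\mathcal R(\mathbf B)\subseteq\mathcal R(\mathbf A_{\mathcal M})$ for every $\mathcal R$. Hence $g|_B$ is an endomorphism of the core $\mathbf B$, and so an automorphism. After composing $g$ with its inverse, we may assume that $g|_B$ is the identity.

Put $h_i(b,c)\mathrel{\hat=}g([v_i,b,c])$. Then $h_0(b,c)=b$ and $h_n(b,c)=c$. Condition (1) holds because $g$ preserves the tuples (2) given by the step $v_i\vdash v_{i+1}$. So $h_0,\dots,h_n$ is a link, a contradiction. ∎

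### 3.3 From Inseparability to Completeness

Lemma 3.5 says nothing about machines that run forever. The next lemma shows that this does not matter.

**Lemma 3.6.** Let $S$ be a recursively enumerable set of machines that contains every accepting machine and no rejecting one. Then the halting problem many-one reduces to $S$. The same holds with acceptance and rejection exchanged.

*Proof.* Given a machine $\mathcal N$, use Fact 2.5 to compute a machine $\mathcal M$ that alternates between simulating $\mathcal N$ and searching for its own description in an enumeration of $S$. It accepts if $\mathcal N$ halts first, and rejects if the search succeeds first.

The machine $\mathcal M$ cannot reject, since it would then be a rejecting machine in $S$. So if $\mathcal N$ halts, then $\mathcal M$ accepts, and $\mathcal M\in S$. If $\mathcal N$ does not halt, then $\mathcal M\notin S$, since otherwise the search would succeed and $\mathcal M$ would reject. The exchanged statement is symmetric. ∎

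*Proof of Lemma 3.1.* By Proposition 3.3, both of the sets

$$\{\mathcal M\mid\mathbf A_{\mathcal M}\text{ has a regular homomorphism to }\mathbf B\}\quad\text{and}\quad\{\mathcal M\mid\mathbf A_{\mathcal M}\not\to\mathbf B\}$$

are recursively enumerable. By Lemma 3.5, the first contains every accepting machine and no rejecting one, and the second contains every rejecting machine and no accepting one. By Lemma 3.6, the halting problem reduces to each. Composing with $\mathcal M\mapsto\mathbf A_{\mathcal M}$ gives the two reductions. ∎

## 4 Decidability via Dominated Values

This section proves Lemma 3.2. We fix a total order on $B$, used only to break ties, and an arbitrary structure $\mathbf A$.

### 4.1 Deleting Dominated Values

For each $a\in A$ we define non-empty *lists* $B=L_0(a)\supseteq L_1(a)\supseteq\cdots$. Suppose that all the lists $L_i(a)$ have been defined.

A *constraint* is a pair $\langle\mathcal R,\bar a\rangle$ with $\bar a\in\mathcal R(\mathbf A)$. An *$i$-solution* of it is a tuple $\bar b\in\mathcal R(\mathbf B)$ such that $b_\ell\in L_i(a_\ell)$ at every position $\ell$. Positions are treated independently: $a_j=a_\ell$ does not force $b_j=b_\ell$.

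For $b,c\in L_i(a)$, write $b\preccurlyeq_i^a c$ if the following holds. For every constraint $\langle\mathcal R,\bar a\rangle$, every position $j$ with $a_j=a$, and every $i$-solution $\bar b$ with $b_j=b$, replacing the $j$-th entry of $\bar b$ by $c$ gives an $i$-solution.

This relation is reflexive and transitive. We let $L_{i+1}(a)$ consist of one element from each maximal equivalence class of this preorder, namely the least one in our fixed order. Two properties are immediate.

- **(a)** There is a map $\rho_i^a\colon L_i(a)\to L_{i+1}(a)$ with $b\preccurlyeq_i^a\rho_i^a(b)$ for all $b\in L_i(a)$.
- **(b)** If $b,c\in L_{i+1}(a)$ and $b\preccurlyeq_i^a c$, then $b=c$.

Define maps $r_i^a\colon B\to L_i(a)$ by $r_0^a\mathrel{\hat=}\mathrm{id}_B$ and $r_{i+1}^a\mathrel{\hat=}\rho_i^a\circ r_i^a$.

*Claim* 4.1. For every constraint $\langle\mathcal R,\bar a\rangle$, every $\bar b\in\mathcal R(\mathbf B)$ and every $i$, the tuple $\langle r_i^{a_1}(b_1),\dots,r_i^{a_k}(b_k)\rangle$ is an $i$-solution.

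*Proof.* The case $i=0$ is trivial. Given an $i$-solution, apply $\rho_i^{a_\ell}$ to its $\ell$-th entry, one position at a time. By (a), each replacement yields an $i$-solution. At the end all entries lie in the new lists, so we have an $(i+1)$-solution. ∎

### 4.2 A Link Bounds the Number of Rounds

Let $h_0,\dots,h_n$ be a link in $\mathbf B$. The key observation is that each round absorbs one step of the link.

*Claim* 4.2. Let $f\colon\mathbf A\to\mathbf B$ be a homomorphism. For all $i\le n$, $a\in A$ and $b\in L_i(a)$,

$$r_i^a\big(h_i(b,f(a))\big)=b .$$

*Proof.* For $i=0$, this holds because $h_0$ is the first projection. Assume the claim for some $i<n$. Let $b\in L_{i+1}(a)$, and put

$$c\mathrel{\hat=}r_i^a\big(h_{i+1}(b,f(a))\big)\in L_i(a).$$

We must show that $\rho_i^a(c)=b$.

We first show that $b\preccurlyeq_i^a c$. Take a constraint $\langle\mathcal R,\bar a\rangle$, a position $j$ with $a_j=a$, and an $i$-solution $\bar b$ with $b_j=b$. Both $\bar b$ and $f(\bar a)$ belong to $\mathcal R(\mathbf B)$. By (1), so does the tuple $\bar d$ given by

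$$d_j\mathrel{\hat=}h_{i+1}(b,f(a)),\qquad d_\ell\mathrel{\hat=}h_i(b_\ell,f(a_\ell))\quad\text{for }\ell\neq j.$$

By Claim 4.1, $\langle r_i^{a_1}(d_1),\dots,r_i^{a_k}(d_k)\rangle$ is an $i$-solution. Its $j$-th entry is $c$. For $\ell\ne j$, its $\ell$-th entry is $b_\ell$ by the induction hypothesis. This proves $b\preccurlyeq_i^a c$.

By (a), it follows that $b\preccurlyeq_i^a\rho_i^a(c)$. Both sides belong to $L_{i+1}(a)$, so they are equal by (b). ∎

### 4.3 Uniform First-Order Definability

*Proof of Lemma 3.2.* ❧ *The lists define a homomorphism.* Suppose that $f\colon\mathbf A\to\mathbf B$ is a homomorphism. Since $h_n$ is the second projection, Claim 4.2 for $i=n$ says that every $b\in L_n(a)$ equals $r_n^a(f(a))$. Hence

$$L_n(a)=\{r_n^a(f(a))\}\quad\text{for every }a\in A.$$

Claim 4.1, applied to the tuples $f(\bar a)$, shows that $a\mapsto r_n^a(f(a))$ is a homomorphism. The lists were defined without reference to $f$, so it remains only to express them by formulas.

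❧ *The lists are first-order definable.* We build formulas $\lambda_{i,b}(x)$, independent of $\mathbf A$, that express $b\in L_i(x)$. Let $\lambda_{0,b}(x)$ be $x=x$. Given the formulas of round $i$, the relation $b\preccurlyeq_i^x c$ is expressed by

$$\lambda_{i,b}(x)\wedge\lambda_{i,c}(x)\wedge\bigwedge_{\mathcal R,\,j,\,\bar b}\neg\exists\bar y.\ \Big(\mathcal R(\bar y)\wedge y_j=x\wedge\bigwedge_{\ell}\lambda_{i,b_\ell}(y_\ell)\Big).$$

The outer conjunction is finite. It ranges over the predicates $\mathcal R$, their positions $j$, and the tuples $\bar b\in\mathcal R(\mathbf B)$ with $b_j=b$ that leave $\mathcal R(\mathbf B)$ when their $j$-th entry is replaced by $c$.

The list $L_{i+1}(x)$ is determined by $L_i(x)$, the preorder $\preccurlyeq_i^x$ and the fixed order on $B$. So each $\lambda_{i+1,b}$ is a Boolean combination of formulas already built.

Finally, let $\phi_b(x)$ express that $L_n(x)=\{b\}$. In any structure, each element satisfies at most one of these formulas. By the first part, they define a homomorphism to $\mathbf B$ whenever one exists. ∎

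This completes the proof of Theorem 1.1.

**Example 4.3.** Let $\mathbf B$ be the transitive tournament on $\{0,1,2\}$. It has a link of length $2$, in which $h_1(b,c)$ is $0$, $1$ or $2$ according as $b+c$ is less than, equal to or greater than $2$.

Consider a graph that maps to $\mathbf B$ and has no isolated vertex. The first round gives the sources the list $\{0\}$ and the sinks the list $\{2\}$, and leaves the other lists full. All predecessors of a remaining vertex are sources, and all its successors are sinks. The second round therefore reduces its list to $\{1\}$. ◇

## 5 Discussion

The proof does not assume the criterion of [LLT07], and it recovers it: a core has finite duality iff it has linked projections. Indeed, these are the two cases in the proof of Theorem 1.1.

Using a single reduction also strengthens the undecidable side.

**Corollary 5.1.** If $\mathbf B$ does not have finite duality, then no decidable set of presentations lies between $\mathcal Hom^{\mathrm{reg}}(\mathrm{Aut},\mathbf B)$ and $\mathcal Hom(\mathrm{Aut},\mathbf B)$.

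*Proof.* We may assume that $\mathbf B$ is a core, which then has no linked projections. Suppose that $X$ is such a set. By Lemma 3.5, the decidable set $\{\mathcal M\mid\mathbf A_{\mathcal M}\in X\}$ contains every accepting machine and no rejecting one. This contradicts Lemma 3.6. ∎

Thus, unless $\mathbf B$ has finite duality, both problems remain undecidable under the promise that the input has either a regular homomorphism to $\mathbf B$ or none at all.
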